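\documentclass[oneside,10pt,leqno]{amsart}
\usepackage{amssymb,amsmath,array}

\def\ga{\mathfrak{a}} \def\gb{\mathfrak{b}} \def\gf{\mathfrak{f}}
\def\gk{\mathfrak{k}} \def\gl{\mathfrak{l}} \def\gn{\mathfrak{n}}
\def\gs{\mathfrak{s}} \def\gv{\mathfrak{v}} \def\gz{\mathfrak{z}}
\def\C{\mathbb{C}} \def\F{\mathbb{F}} \def\HH{\mathbb{H}} \def\R{\mathbb{R}}
\def\cA{\mathcal{A}} \def\Re{{\rm Re}\,}
\def\tR{{\sf R}} \def\tS{{\sf S}} \def\tT{{\sf T}} \def\tD{{\sf D}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Nilmanifolds Beyond the Real Form Families]
{Commutative Pseudo--Riemannian Nilmanifolds\\ Beyond the Real Form Families}
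\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wolf and Chen studied the weakly symmetric and commutative pseudo--Riemannian
nilmanifolds $(N\rtimes H)/H$, with $H$ reductive, that have the same
complexification as a Riemannian one. We remove that hypothesis and assume only
that the invariant Hamiltonians Poisson commute. When $H$ is irreducible on
$\gn/[\gn,\gn]$, exactly two further spaces and two further infinite series
appear, with $H=SL(3;\F)$ and $H=Sp(n;\F)$, $\F=\R$ or $\C$. Without
irreducibility, and in every signature, we determine the possible components of
the Lie bracket, prove that $N$ is at most $3$--step nilpotent, and identify all
the subalgebras responsible for the third step. The bound is attained. If the
coset space is weakly symmetric in the sense of reversing tangent vectors, or
if the metric is nondegenerate on $[\gn,\gn]$, then $N$ is at most $2$--step.
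\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Nilmanifolds supply many of the examples of Selberg's weakly symmetric spaces
\cite{S1956}, and of the larger class of commutative spaces. In Riemannian
signature their structure is well understood. The nilpotent group is at most
$2$--step (Benson--Jenkins--Ratcliff \cite{BJR1990}, Gordon \cite{G1996}), and
there are classifications by Vinberg (\cite{V2001}, \cite{V2003}) and Yakimova
(\cite{Y2005}, \cite{Y2006}); see \cite[Chapter 13]{W2007}.

Wolf and Chen \cite{WC2018} carried this to indefinite signature. The
{\em real form family} of a Riemannian space $G_r/H_r$ consists of its
complexification and the real forms of that complexification. They call a
space weakly symmetric when it lies in the family of a weakly symmetric
Riemannian space, and they tabulate the members of such families. This leaves
open what happens if one starts from an intrinsic condition instead. That is
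the question treated here.

Throughout, $G=N\rtimes H$ where $N$ is a connected simply connected nilpotent
Lie group and $H$ is a connected group of automorphisms of $N$. We assume that
$H$ is completely reducible on $\gn$ and preserves a nondegenerate symmetric
bilinear form there. Write $V=\gn_\C$\,, let $L$ be the Zariski closure of $H$
in $GL(V)$, and let $K$ be a maximal compact subgroup of the connected
reductive group $L$. We enlarge $H$ to the identity component of $L(\R)$; this
changes neither the invariant metrics nor the invariant differential operators.
Those operators form the algebra $\mathcal U(V)^L$, and their symbols form the
Poisson algebra $\cA=S(V)^L$.

\begin{definition}\label{defs}
The coset space $G/H$ is
\begin{itemize}
\item[(i)] {\bf weakly symmetric} if $H$ is normal of finite index in a group
$\widetilde H$ of isometric automorphisms of $N$ such that
$-x\in\widetilde Hx$ for every non--null $x\in\gn$;
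\item[(ii)] {\bf generically weakly symmetric} if some automorphism $\sigma$ of
the Lie algebra $V$ normalizes $L$ and satisfies $\sigma f=(-1)^{\deg f}f$ for
all homogeneous $f\in\cA$;
\item[(iii)] {\bf commutative} if $\mathcal U(V)^L$ is commutative;
\item[(iv)] {\bf weakly commutative} if $\{\cA,\cA\}=0$.\hfill$\diamondsuit$
\end{itemize}
\end{definition}

\begin{proposition}\label{implications}
Each of these conditions implies the next. Every member of the real form family
of a commutative Riemannian nilmanifold is commutative.
\end{proposition}

\begin{proof}
Assume (i) and identify $\gn$ with $\gn^*$. Let $\sigma_1,\dots,\sigma_k$
represent $\widetilde H/H$. The Zariski closed sets
$\{\xi\in V^*: f(\sigma_j\xi)=f(-\xi)\text{ for all }f\in\cA\}$ cover the
non--null real vectors, so one of them is $V^*$. That gives (ii).

Assume (ii). Then $-\sigma$ extends to an antiautomorphism of $\mathcal U(V)$
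that commutes with symmetrization. It fixes $\mathcal U(V)^L$ pointwise, which
gives (iii). Passing to symbols gives (iv). Finally, (iii) depends only on
$(L,V)$, and the real manifold underlying the complexification of $M_r$ has the
same complexification as $M_r\times M_r$\,.
\end{proof}

Thus (iv), which will be our hypothesis, covers all the spaces considered in
\cite{WC2018}. For compact $H$ it is equivalent to (iii), by a theorem of
Rybnikov \cite{R2003}.

Bounds on the step of $N$ in indefinite signature have come mainly from the
geodesic orbit property. Chen and Wolf \cite{CW2012} obtained the $2$--step
bound for weakly symmetric spaces whose metric is definite on $[\gn,\gn]$.
For geodesic orbit nilmanifolds with $[\gn,\gn]$ nondegenerate, that bound holds
in index $1$ (Nikolayevsky--Wolf \cite{NW2022}) and index $2$
(Chen--Nikolayevsky--Wolf--Zhang \cite{CNWZ2023}), and it fails in index $3$
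(Chen--Zhang--Zhu \cite{CZZ2026}). Those papers allow nonreductive $H$ but
restrict the metric. We keep $H$ reductive and allow any metric. Generalized
Gelfand pairs on $3$--step groups, with a vector group as isotropy group, are
constructed in \cite{GS2020} and \cite{KM2026}. For Heisenberg algebras, (iv)
leads to the multiplicity free symplectic representations classified by Knop
\cite{K2005}. Weakly commutative complex homogeneous spaces are also the subject
of short notes by Rybnikov \cite{R2004} and Losev \cite{L2007}. I have not had
access to the texts of those two notes. Nothing from them is used here, but I
cannot exclude some overlap with the statements over $\C$ below.

In Section \ref{sec2} we split the bracket into components and show that weak
commutativity can be tested on each one separately. The use of quadratic
invariants and generic stabilizers for such a test follows the Riemannian work
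of Vinberg and Yakimova. Section \ref{sec3} contains three lemmas on compact
linear groups.

Section \ref{sec4} contains the first main result, Theorem \ref{criterion}. It
gives necessary and sufficient conditions for weak commutativity, with no
assumption that the space be irreducible, maximal, principal or saturated.
There are four types of component. One is governed by the Riemannian theory, and
the other three occur only for the standard representations of special linear
and symplectic groups.

In Section \ref{sec5} we impose the Jacobi identity. Theorem \ref{step} says
that $N$ is at most $3$--step, and that the third step always comes from one of
three explicit series of algebras, each of which occurs. As corollaries we
obtain the structure of the generically weakly symmetric spaces, and $2$--step
theorems valid in all signatures.

Finally, Section \ref{sec6} treats the irreducible case. Theorem
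\ref{irreducible} lists all irreducible weakly commutative nilmanifolds that lie
in no real form family. None of them is Lorentz, and exactly one is
trans--Lorentz. We do not use the tables of real forms in \cite{WC2018}.

\section{Reduction to Components of the Bracket}\label{sec2}

Call an $L$--module {\em orthogonal} if it has an invariant nondegenerate
symmetric bilinear form; $V$ is such a module. View $S(V)$ as the algebra of
polynomials on $V^*$, so that the differential $df$ at $\xi\in V^*$ lies in $V$.
For any $L$--equivariant $\mu:\Lambda^2V\to V$ put
$$
\{f,g\}_\mu(\xi)=\xi(\mu(df,dg)).
$$
We call $\mu$ {\bf admissible} if $\{\cA,\cA\}_\mu=0$. Weak commutativity means
that the Lie bracket is admissible.

Fix a decomposition $V=A_1\oplus\dots\oplus A_s$ into irreducible $L$--modules,
the {\bf summands}, such that each term of the lower central series
$V=V^1\supset V^2\supset\cdots$ is a sum $A_k\oplus\dots\oplus A_s$\,. The
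bracket is a sum of skew maps $A_i\times A_j\to A_k$ with $i\leqq j<k$, each
extended by zero. The nonzero ones are its {\bf components}. We call $A_i$ and
$A_j$ the {\bf sources} of the component and $A_k$ its {\bf target}.

\begin{lemma}\label{split}
The bracket is admissible if and only if each component is admissible.
\end{lemma}

\begin{proof}
The torus $(\C^*)^s$ that rescales the summands commutes with $L$, so it
preserves $\cA$ and the vector space of admissible maps. The components are
weight vectors, with pairwise distinct weights
$\varepsilon_k-\varepsilon_i-\varepsilon_j$\,.
\end{proof}

Since $V$ is orthogonal, dual irreducibles have equal multiplicities in $V$ and
symplectic irreducibles have even multiplicity. Hence there is a {\bf pairing}:
an involution $A\mapsto A'$ of the set of summands with $A'\cong A^*$, such that
$A'=A$ exactly when $A$ is orthogonal. Fix one. The subspaces $A+A'$ are the
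{\bf blocks}.

Choose dual bases $\{e_i\}$ of $A$ and $\{e_i'\}$ of $A'$, orthonormal for
$K$--invariant hermitian forms, with $e_i'=e_i$ if $A'=A$. The antilinear map
$e_i\leftrightarrow e_i'$ defines a $K$--invariant real form $U_r$ of each block
$U$, and so a real form $V_r$ of the vector space $V$. In general $V_r$ is not
a subalgebra. The algebra $\cA$ is spanned by the real $K$--invariant
polynomials on $V_r^*$.

Put $q_A=\sum e_ie_i'\in\cA$, with a factor $\frac12$ if $A'=A$. Write $d_Af$
for the $A$--component of $df$. For summands $A$ and $B$ we set
$$
a=d_Aq_A\in A,\qquad b=d_Bq_B\in B .
$$
Thus $a$ is just $\xi|_{A'}$\,, viewed as an element of $A$, and likewise for
$b$.

\begin{lemma}\label{types}
For any choice of pairing, each admissible component $\mu$ has one of the
following types.
$$
\begin{array}{|c|l|l|}\hline
\text{\rm Type}&\text{\rm Component}&\{f,g\}_\mu\\ \hline\hline
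\tR&A\times A'\to C&\\ \hline
\tS&A\times A\to B'&\tau(d_Af,d_Ag,b)\\ \hline
\tT&B\times A\to A'&\tau(a,d_Af,d_Bg)-\tau(a,d_Ag,d_Bf)\\ \hline
\tD&A\times A\to A'&\tau(d_Af,d_Ag,a)\\ \hline
\end{array}
$$
Here $B$ and $C$ lie outside the block $A+A'$. In the last three types
$A\ne A'$, and $\tau$ is the invariant trilinear form defined by $\mu$. It is
skew in its first two arguments.
\end{lemma}

\begin{proof}
If both sources lie in one block, the type is $\tR$, $\tS$ or $\tD$. Suppose
that the sources $A,B$ lie in different blocks, and let $C$ be the target. Then
$0=\{q_B,q_A\}_\mu=\xi(\mu(b,a))$. If $A',B',C$ were distinct, then $a$, $b$ and
$\xi|_C$ would be independent variables and $\mu$ would vanish. So we may assume
$C=A'$. Put $\tau(x,y,z)=\langle\mu(z,x),y\rangle$ for $x,y\in A$ and $z\in B$.
Our equation says $\tau(a,a,b)=0$, so $\tau$ is skew in $x,y$. The last column
is now immediate.
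\end{proof}

\section{Admissible Components: Preliminaries}\label{sec3}

``Generic'' will mean outside a proper real algebraic subset. We use the
following standard facts on an orthogonal representation of a compact group
$K_1$\,. Invariant polynomials separate orbits. Their gradients at $x$ are
exactly the vectors that are normal to $K_1x$ and fixed by the stabilizer of
$x$; for generic $x$ these fill the normal space. It follows that if a linear
vector field is tangent to the orbits at generic points, then its flow preserves
every orbit.
\medskip

\centerline{\bf Partial Gradients}

Let $A\ne A'$. Write $V_r^*=A\oplus Y$ and $\xi=(a,\eta)$, where $Y$ comes from
the other blocks. The hermitian form $(\ ,\ )$ on $A$ is taken linear in the
first variable. For real $f$, the vector $d_Af=\partial f/\partial\bar a$ is half
the gradient of $f$ in the variable $a$. Let $K_\eta$ denote the identity
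component of the stabilizer of $\eta$, and let $\nu\subset A$ be the real
orthogonal complement of $\gk_\eta a$.

\begin{lemma}\label{gradients}
At a generic point $(a,\eta)$, the vectors $d_Af$ with $f\in\cA$ real fill $\nu$.
\end{lemma}

\begin{proof}
The projection of $(\gk\xi)^\perp$ to $A$ is the orthogonal complement in $A$ of
$\gk\xi\cap A=\gk_\eta a$.
\end{proof}

\centerline{\bf Antilinear Vector Fields}

We write $USp(E)$ for a compact symplectic group in its standard representation.

\begin{lemma}\label{antilinear}
Let $K_1\subset U(E)$ be compact, connected and irreducible, with
$\dim E\geqq2$. Let $\mathcal J$ be a set of antilinear operators whose images
span $E$. Suppose that $Jx\in\gk_1x$ for all $J\in\mathcal J$ and $x\in E$. Then
$[K_1,K_1]$ is $SU(E)$ or $USp(E)$.
\end{lemma}

\begin{proof}
Let $X$ be the cone of highest weight vectors. It is closed, $K_1$--stable and
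spans $E$, and $X\setminus\{0\}$ is a connected complex manifold. Let $p$ be a
holomorphic polynomial that vanishes on $X$. For $x,y\in X\setminus\{0\}$, the
function $dp_x(Jy)$ is holomorphic in $x$, antiholomorphic in $y$, and zero for
$x=y$. So it vanishes identically. Hence all partial derivatives of $p$ vanish
on $X$, and induction on the degree gives $p=0$. Thus $X=E$, and $K_1$ is
transitive on the projective space of $E$. The compact connected linear groups
with that property are $SU(E)$, $USp(E)$ and their products with the circle of
scalars (see \cite{O1994}).
\end{proof}

\centerline{\bf Subspaces Normal to the Orbits}

\begin{lemma}\label{normal}
Let $\Sigma$ be a real subspace of an orthogonal $K$--module, with
$\gk\Sigma\perp\Sigma$. For $x$ in some nonempty open subset of $\Sigma$, every
vector of $\Sigma$ is the gradient at $x$ of an invariant polynomial.
\end{lemma}

\begin{proof}
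Choose $x_0\in\Sigma$ with stabilizer minimal under inclusion. Nearby points $x$
of $\Sigma$ lie in a slice at $x_0$\,, so they have the same stabilizer as
$x_0$\,. That group therefore fixes $\Sigma$ pointwise. Also $\Sigma$ is normal
to $Kx$.
\end{proof}

We will apply this to weight vectors whose weights do not differ by roots, a
device familiar from the work of Dadok and Kac \cite{DK1985}.

\section{Admissible Components: Classification}\label{sec4}

Call a summand $A$ {\bf standard} if $\dim A\geqq2$ and $[L,L]$ acts on it as
$SL(A)$ or as $Sp(A)=Sp(A,\Omega)$. In the first case $\Lambda^2A^*$ is
irreducible. In the second it is $\C\Omega\oplus\Lambda_0^2A^*$.

For a component of type $\tS$ or $\tT$, and $\eta\in Y$, put
$\omega=\tau(\cdot,\cdot,b)\in\Lambda^2A^*$. Consider the following condition.
\begin{equation}\label{star}
\parbox{0.84\textwidth}{For generic $\eta$ there is a $K_\eta$--invariant
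decomposition $A=E_0\oplus E_1\oplus\dots\oplus E_p$\,, orthogonal for both
$(\ ,\ )$ and $\omega$, with $E_0=\ker\omega$ of dimension at most $1$, such
that the image of $K_\eta$ in $U(A)$ contains
$USp(E_1)\times\dots\times USp(E_p)$.}
\end{equation}

A component of type $\tR$ can be written $\mu_1+i\mu_2$ with
$\mu_j:\Lambda^2V_r\to V_r$\,. Each $\mu_j$ has its sources in one block and its
values in another. So it is an abelian or $2$--step Lie bracket, and defines a
Riemannian nilmanifold $M_j$ with isotropy group $K$.

\begin{theorem}\label{criterion}
$G/H$ is weakly commutative if and only if every component of the bracket has
one of the types in {\rm Lemma \ref{types}} and satisfies the corresponding
condition below.
\begin{center}
\begin{tabular}{|c|p{0.76\textwidth}|}\hline
{\rm Type}&{\rm Condition}\\ \hline\hline
$\tR$&The Riemannian nilmanifolds $M_1$ and $M_2$ are commutative.\\ \hline
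$\tS$, $\tT$&$A$ is standard and {\rm(\ref{star})} holds.\\ \hline
$\tD$&$\dim A=3$, $L$ acts on $A$ as $SL(A)$, and for generic $\eta$ the image
of $K_\eta$ in $SU(A)$ is nonabelian.\\ \hline
\end{tabular}
\end{center}
\end{theorem}

\begin{proof}
By Lemmas \ref{split} and \ref{types}, we must show that a component of each
type is admissible exactly when the stated condition holds.
\smallskip

\underline{Type $\tR$.} For real $f,g$, the real and imaginary parts of
$\{f,g\}_\mu$ on $V_r^*$ are $\{f,g\}_{\mu_1}$ and $\{f,g\}_{\mu_2}$\,. Now use
the equivalence of weak commutativity and commutativity for Riemannian
homogeneous spaces \cite{R2003}.
\smallskip

\underline{Types $\tS$ and $\tT$: necessity.} From $\{q_A,f\}_\mu=0$ in type
$\tS$, and from $\{f,q_B\}_\mu=0$ in type $\tT$, we get
\begin{equation}\label{basic}
\tau(a,d_Af,b)=0\quad\text{for all }f\in\cA .
\end{equation}
For $z\in B$ define an antilinear operator $J_z$ on $A$ by
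$\tau(x,y,z)=(y,J_zx)$.

First take $f\in S(A+A')^L$. Then $b$ is an independent variable, so
(\ref{basic}) says that every $J_z$ is tangent to the $K$--orbits in $A$. The
images of the $J_z$ span a nonzero invariant subspace, which must be $A$. By
Lemma \ref{antilinear}, $A$ is standard. Thus $\tau$ identifies $B$ with
$\Lambda^2A^*$, $\Lambda_0^2A^*$ or $\C\Omega$. In each case a generic element
has kernel of dimension at most $1$.

Now fix a generic $\eta$ and put $J=J_b$\,. By (\ref{basic}) and Lemma
\ref{gradients}, $J$ is tangent to the $K_\eta$--orbits, so it preserves every
$K_\eta$--submodule of $A$. Split $(\ker\omega)^\perp$ orthogonally into
irreducible complex submodules $E_1,\dots,E_p$\,. Then $JE_j=E_j$\,, so the
$E_j$ are $\omega$--orthogonal and $\omega$ is nondegenerate on each. Since
$K_\eta$ preserves $\omega$, Lemma \ref{antilinear} shows that it acts on $E_j$
as $USp(E_j)$.

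Suppose that one simple factor of $K_\eta$ acts on both $E_j$ and $E_k$\,, with
$j\ne k$. Then there is a module isomorphism $\varphi:E_j\to E_k$\,. As $J$
preserves the graph of $c\varphi$, we have $\bar cJ\varphi=c\varphi J$ for every
$c\in\C$. This is impossible. So distinct simple factors act on the $E_j$\,,
which proves (\ref{star}).
\smallskip

\underline{Types $\tS$ and $\tT$: sufficiency.} Assume (\ref{star}), and write a
generic $a$ as $a_0+\dots+a_p$ with $a_j\in E_j$\,. The complex span $\C\nu$ of
$\nu$ is spanned by $a_0,\dots,a_p$\,, and $\omega$ vanishes on it. By Lemma
\ref{gradients}, $\tau(d_Af,d_Ag,b)=0$ for $f,g\in\cA$. This settles type $\tS$,
and gives (\ref{basic}) in both types.

For type $\tT$ we show that $\Phi(f,g)=\tau(a,d_Af,d_Bg)$ vanishes on $\cA$. By
(\ref{basic}), the derivation $D=\tau(a,d_A\,\cdot\,,b)$ annihilates $\cA$. The
Laplacian $\Delta$ in the variables of the block $B+B'$ preserves $\cA$. So
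$[\Delta,D]$ annihilates $\cA$. This commutator is a nonzero multiple of the
second order operator $\tau(a,d_A,d_B)$. Applying it to $fg$ gives
$$
\Phi(f,g)+\Phi(g,f)=0 .
$$
At a generic point, therefore, $\Phi(f,g)$ depends only on $d_Af$ and $d_Ag$,
and defines a skew form on $\C\nu$ with $a$ in its kernel. It remains to see
that this form vanishes on $(a_j,a_k)$ for $1\leqq j<k$.

Fix $\eta$. Define $y(a)\in\gk\eta$ by
$$
\langle X\eta,y(a)\rangle=-\Re(Xa,a_k)\quad\text{for all }X\in\gk .
$$
This is possible because the right side vanishes for $X\in\gk_\eta$\,. The
vector $(a_k,y(a))$ is normal to the orbit, so for generic $a$ it is the
gradient of some real $g\in\cA$. Then $d_Bg=\pi y(a)$, where $\pi:Y\to B$ is a
fixed real linear $K$--map. Up to a constant factor, the value in question is
$$
F(a)=\tau(a,a_j,\pi y(a)).
$$
This is a $K_\eta$--invariant polynomial on $A$, of degree $3$ in $a$ and degree
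$1$ in $\bar a$. By (\ref{star}) it depends on $a_j$ and $a_k$ only through
$|a_j|^2$ and $|a_k|^2$. It vanishes when $a_j=0$ and when $a_k=0$, so it is
divisible by $|a_j|^2|a_k|^2$, which has degree $2$ in $\bar a$. Thus $F=0$.
\smallskip

\underline{Type $\tD$.} Assume that $\mu$ is admissible. As $A$ has an invariant
trilinear form, $L$ acts on it through a semisimple group. Also $A$ is not
symplectic: the weights of a symplectic irreducible are all odd on the sum of
the positive coroots, so no three of them add to $0$. Since $A$ is not
orthogonal either, its highest weight $\lambda$ differs from
$\lambda^*=-w_0\lambda$.

Let $v_+$ and $v_-$ be highest and lowest weight vectors. The subspace
$\{x:\tau(x,\cdot,v_+)=0\}$ is proper and stable under the positive root
vectors, so it does not contain $v_-$\,. Hence $\tau(v_-,w,v_+)\ne0$ for some
$w$ of weight $\lambda^*-\lambda$. The differences of the three weights are
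$$
\lambda+\lambda^*,\qquad 2\lambda-\lambda^*,\qquad 2\lambda^*-\lambda ,
$$
and none is zero. Suppose that none is a root. Then Lemma \ref{normal} applies to
the real span $\Sigma$ of $v_+,v_-,w$ in $A$. It gives $\tau(v_-,w,x)=0$ for $x$
in an open subset of $\Sigma$, hence for $x=v_+$\,. This is a contradiction.

So one of the differences is a root. It follows that only one simple factor of
$L$ acts on $A$, and it is simply laced because $\lambda\ne\lambda^*$. Give the
roots square length $2$. If the second or third difference is a root, then
$\beta=2\lambda-\lambda^*$ and $\beta^*=2\lambda^*-\lambda$ are distinct roots
and $3\lambda=2\beta+\beta^*$. Thus $4+(\beta,\beta^*)=3(\lambda,\beta)$ is
divisible by $3$, which forces $(\beta,\beta^*)=-1$, so
$\beta+\beta^*=\lambda+\lambda^*$ is a root. In all cases, then,
$\lambda+\lambda^*$ is a dominant root, hence the highest root. In types $D$ and
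$E$ the highest root is a fundamental weight, so it is not such a sum. Thus $L$
acts on $A$ as $SL(A)$, and the trilinear form forces $\dim A=3$.

Now suppose only that $\dim A=3$ and $L$ acts as $SL(A)$, so that $\tau$ is a
determinant. Since $a\in\nu$, Lemma \ref{gradients} shows that $\mu$ is
admissible exactly when $\C\nu\ne A$ generically, that is, when $\gk_\eta a$
contains a complex line. If the image of $K_\eta$ is abelian, then $\gk_\eta a$
is isotropic for the K\"ahler form and contains no such line. Otherwise the
image contains a conjugate of $SU(2)$ or $SO(3)$. For either group the generic
tangent space to an orbit is a real $3$--space in a complex plane, so it contains
a complex line.
\end{proof}

\begin{remark}
Theorem \ref{criterion} describes all the $2$--step algebras $V$ that can occur.
Take an orthogonal $L$--module, divide its summands into two sets, and add any
components allowed by the theorem with sources in the first set and targets in
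the second. The Jacobi identity is then automatic.\hfill$\diamondsuit$
\end{remark}

\section{Three--Step Nilmanifolds}\label{sec5}

We begin with the algebras that will appear. In each example $\F=\R$ or $\C$, and
brackets not determined by those listed are zero. The underlying module is
visibly orthogonal, so there are invariant metrics. Conditions (ii)--(iv) of
Definition \ref{defs} need only be checked for $\F=\R$, because the
complexification for $\F=\C$ is the product of two copies of that for $\F=\R$.

\begin{example}\label{ex-f}
Let $A=\F^3$, $H=SL(3;\F)$, and $\gf(\F)=A\oplus A^*$ with
$[x,y]=\det(x,y,\cdot)$ for $x,y\in A$. Given $(x,\alpha)\in A\oplus A^*$, choose
a line in $\ker\alpha$ and a complementary plane that contains $x$. The map that
is $1$ on the line and $-1$ on the plane lies in $H$ and reverses $(x,\alpha)$.
So this space is weakly symmetric.\hfill$\diamondsuit$
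\end{example}

\begin{example}\label{ex-a}
Let $A=\F^{2n}$ with symplectic form $\Omega$, and $H=Sp(n;\F)$. Put
\begin{equation}\label{r0}
r_0(x,y,u,v)=2\Omega(x,y)\Omega(u,v)+\Omega(x,u)\Omega(y,v)
-\Omega(x,v)\Omega(y,u).
\end{equation}
Its cyclic sum over $x,y,u$ is zero. So
$$
\ga_n(\F)=A\oplus\Lambda^2A\oplus A^*,\qquad [x,y]=x\wedge y,\qquad
[x\wedge y,u]=r_0(x,y,u,\cdot),
$$
is a graded $3$--step Lie algebra.

For $\F=\R$, $V_r^*$ consists of the pairs $(a,\eta)$ with $a\in\HH^n$ and $\eta$
a quaternion hermitian matrix. Since $\eta$ is diagonalizable, its stabilizer
contains a conjugate of $Sp(1)^n$. Hence $(a,\eta)$ and $(e^{i\theta}a,\eta)$ lie
in one $K$--orbit, and every multihomogeneous invariant has equal degrees in $A$
and $A^*$. The automorphism $\sigma$ that acts on the three graded pieces by
$i,-1,-i$ therefore satisfies Definition \ref{defs}(ii). This space is
generically weakly symmetric, hence commutative.\hfill$\diamondsuit$
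\end{example}

The algebras $\gf$ and $\ga_1$ are the two nonabelian free nilpotent Lie algebras
that admit ad--invariant metrics (del Barco--Ovando \cite{dBO2011}). See
\cite{BCL2016} for quotients of free nilpotent algebras with such metrics.

\begin{example}\label{ex-b}
Let $A=\F^m$ with $m\geqq2$. Let $H$ be the identity component either of $GL(A)$,
with $B=\Lambda^2A^*$, or of $\F^*\cdot Sp(A)$, with $B=\F\Omega$. Define
$\gb(A,B)=A\oplus B\oplus B^*\oplus A^*\oplus\F t$ by
$$
[x,y]=(z\mapsto z(x,y))\in B^*,\quad [z,x]=z(x,\cdot),\quad
[x,\alpha]=\alpha(x)t,\quad [z,\beta]=-2\beta(z)t,
$$
for $x,y\in A$, $z\in B$, $\alpha\in A^*$, $\beta\in B^*$. The only Jacobi
identity to check is that for $(z,x,y)$, and it holds. The algebra is $3$--step.

The symmetric algebra of $X=(A\oplus B^*)_\C$ is multiplicity free. For $GL(A)$
this is Schur's identity \cite[I.5, Example 4]{M1995}. In the symplectic case
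the $S^k(A)\otimes(B^*)^{\otimes l}$ are irreducible and inequivalent. Hence
every multihomogeneous element of $\cA=(S(X)\otimes S(X^*))^L[t]$ has equal
degrees in $A$ and $A^*$. The first two components of the bracket change the
difference of those degrees by $2$, so they are admissible. The other two form a
Heisenberg bracket on $X\oplus X^*\oplus\C t$. That is admissible by Carcano's
criterion (\cite{C1987}, \cite{BJR1990}): the Heisenberg nilmanifold of a unitary
$K$--module $X$ is commutative exactly when $S(X)$ is multiplicity free. So this
space is weakly commutative.\hfill$\diamondsuit$
\end{example}

\centerline{\bf Special Blocks}

From now on $G/H$ is weakly commutative. Call a block $U=A+A'$ {\bf special} if
$A$ plays the role so labelled in some component of type $\tS$, $\tT$ or $\tD$.
In types $\tS$ and $\tT$ we say that the block $W=B+B'$ is {\bf attached} to $U$.
By Theorem \ref{criterion}, $A$ is standard. Let $\gs$ be the simple ideal of
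$\gl$ that acts on $A$, let $m=\dim A$, and let $\delta$ be the character
$\det_A$ of $L$.

The dimension of $B$ is $\binom m2$, $\binom m2-1$ or $1$, and every standard
module of $\gs$ has dimension $m$. Thus
\begin{equation}\label{Bstandard}
\text{if $B$ is standard, then $m=3$, $B\cong A\otimes\delta^{-1}$ and
$\det\nolimits_B=\delta^{-2}$.}
\end{equation}
The center of $L$ is nontrivial on a standard module, and trivial on
$E\otimes E^*$ for irreducible $E$. Thus
\begin{equation}\label{Rtarget}
\text{the target of a component of type $\tR$ is not standard.}
\end{equation}

\begin{lemma}\label{exclude}
Let $U=A+A'$ be special.
\begin{itemize}
\item[(a)] No summand is isomorphic to the adjoint module $\gs$.
\item[(b)] If $W$ is attached to $U$, then no block other than $U$ and $W$
contains a summand that is $[L,L]$--isomorphic to $A$.
\item[(c)] If $\gs=\mathfrak{sp}(A)$ and $m\geqq4$, then at most one summand is
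$[L,L]$--isomorphic to $\Lambda^2_0A$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Otherwise a generic $K_\eta$ would fix a regular element of $\gs\cap\gk$, and
its image in $U(A)$ would be abelian, contrary to Theorem \ref{criterion}.

(b) The component of $\eta$ in such a block would give a $K_\eta$--stable line in
$A$, varying independently of $b$. By (\ref{star}), the only possible stable line
is $\ker\omega$, and that is determined by $b$.

(c) Under $[K,K]$, the real form of $\Lambda_0^2A$ is the space of traceless
quaternion hermitian operators on $A$. Two such summands would give a generic
pair of these operators fixed by $[K_\eta,K_\eta]$. By (\ref{star}) and Schur's
Lemma, both would be scalar on each $E_j$\,. But a generic pair does not commute.
\end{proof}

\begin{lemma}\label{sl3}
Let $U=A+A'$ be special with $m=3$ and $\delta=1$. Let $I$ be the sum of all
summands isomorphic to $A$ or $A^*$. Then $I$ is a $2$--step ideal, and the
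remaining summands span a complementary ideal.
\end{lemma}

\begin{proof}
By (\ref{Bstandard}) and connectedness of $L$, a component of type $\tS$, $\tT$
or $\tD$ that involves one summand of $I$ involves only summands of $I$. By
(\ref{Rtarget}), no component of type $\tR$ has its target in $I$.

Suppose that a component of type $\tR$ has its sources in $I$. Its target is
trivial by Lemma \ref{exclude}(a). If $I\ne U$ we can change the pairing so that
the two sources lie in different blocks, and that contradicts Lemma \ref{types}.
If $I=U$, no block is attached to $U$, so we may take $[x,y]=\det(x,y,\cdot)$ on
$A$. Also $[\alpha,x]=\alpha(x)t$ with $t\ne0$. The Jacobi identity on $A$ then
reads $3\det(x,y,u)t=0$, again a contradiction.

So $I$ splits off. Write $I=I_+\oplus I_-$ for its isotypic decomposition. Then
$[I_+,I_-]=0$ and $[I_\pm,I_\pm]\subset I_\mp$\,. Hence $[I_\pm,I_\pm]$ commutes
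with $I_\pm$\,, and by the Jacobi identity it also commutes with $I_\mp$\,.
\end{proof}

We call these the {\bf $SL_3$ ideals}. They contain all components of type $\tD$.

\begin{lemma}\label{attached}
If $U$ is special and not in an $SL_3$ ideal, then no block attached to $U$ is
special.
\end{lemma}

\begin{proof}
Suppose that $W=B+B'$ is attached to $U$ and special. By (\ref{Bstandard}), $m=3$
and $B\cong A\otimes\delta^{-1}$. Here $\delta\ne1$, so $\det_B\ne1$ and $W$
carries no component of type $\tD$. Thus some block is attached to $W$. It
contains a copy of $\Lambda^2B^*\cong A\otimes\delta$, so it is neither $U$ nor
$W$. This contradicts Lemma \ref{exclude}(b).
\end{proof}

Call a block {\bf active} if it contains the target of a component of type $\tT$
and is not in an $SL_3$ ideal. Let $U=A+A'$ be active, labelled so that $A$
precedes $A'$ in the order of the summands. Let $Z$ be the sum of the other
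blocks. By (\ref{Rtarget}) and Lemma \ref{attached}, every component with target
in $U$, and every component with exactly one source in $U$, has the form
$B\times A\to A'$. Therefore
\begin{equation}\label{active}
[Z,Z]\subset Z,\qquad [U,U]\subset Z,\qquad [Z,A']=0,\qquad
[z,x]=\rho(z)(x,\cdot)\in A'
\end{equation}
for $z\in Z$ and $x\in A$, where $\rho:Z\to\Lambda^2A^*$ is a nonzero $L$--map.
In particular $U\cap[V,V]=A'$ and $[Z,[Z,U]]=0$, and so $\rho([Z,Z])=0$.
\medskip

\centerline{\bf The Structure Theorem}

\begin{theorem}\label{step}
If $G/H$ is weakly commutative then $N$ is at most $3$--step nilpotent. More
precisely, each active block $U=A+A'$ satisfies exactly one of the following.
\begin{itemize}
\item[(0)] $A'$ is central and $\rho([U,U])=0$.
\item[(I)] $A$ generates an ideal $\ga_n(\C)$ on which $L$ acts as $Sp(n;\C)$,
and $\ker\rho$ is a complementary ideal.
\item[(II)] $A$ and one further summand $B$ generate a subalgebra $\gb(A,B)$ on
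which $L$ acts as in {\rm Example \ref{ex-b}}. Its element $t$ is central in $V$,
and $\rho([U,U])=0$.
\end{itemize}
The ideal $V^3$ is spanned by the spaces $A'$ from {\rm(I)} and the elements $t$
from {\rm(II)}.
\end{theorem}

\begin{proof}
The $SL_3$ ideals are $2$--step direct factors, so they contribute nothing to
$V^3$. The remaining non--active blocks span a subalgebra in which distinct
blocks commute. If $X$ is one of them, then $[X,X]$ lies in the sum of the
others, so it commutes with $X$. It commutes with the others by the Jacobi
identity. Thus this subalgebra is at most $2$--step. In view of (\ref{active}),
\begin{equation}\label{V3}
V^3=\sum_{U\text{ active}}\bigl([U,[U,U]]+[U,[U,Z]]\bigr).
\end{equation}

Fix an active block. For $\zeta\in Z^*$ define $R_\zeta\in{\rm End}(A)$ by
$\zeta([x,\alpha])=\alpha(R_\zeta x)$. For $z\in Z$, $x,y\in A$ and
$\alpha\in A'$, the Jacobi identity gives
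\begin{align}
\zeta([z,[x,y]])&=-\rho(z)(R_\zeta x,y)-\rho(z)(x,R_\zeta y),\label{J1}\\
[z,[x,\alpha]]&=[[z,x],\alpha].\label{J2}
\end{align}

\underline{Case 1: $[A,A']=0$.} The $[z,x]$ span $A'$, so (\ref{J2}) shows that
$A'$ is central. By (\ref{J1}), $[A,A]$ commutes with $Z$. Consider the invariant
tensor
$$
r(x,y,u,v)=\rho([x,y])(u,v).
$$
If $r=0$ we have (0), and $U$ contributes nothing to (\ref{V3}).

Suppose $r\ne0$. Then the connected center of $L$ is trivial on $A$. The tensor
$r$ is skew in each pair, and its cyclic sum over $x,y,u$ vanishes by the Jacobi
identity. Such tensors form the irreducible $SL(A)$--module with Young diagram
$(2,2)$, which is nontrivial for $m\geqq3$. Hence $L$ acts on $A$ as $Sp(n;\C)$
with $m=2n$. By the first fundamental theorem for the symplectic group, $r$ is a
combination of the three products in (\ref{r0}), and its symmetries force it to
be a multiple of $r_0$\,.

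As a bilinear form on $\Lambda^2A$, $r_0$ is nondegenerate: on $\Lambda_0^2A$ it
is the form induced by $\Omega$, and on the invariant bivector it takes the value
$2n^2+n$. So $[A,A]\cong\Lambda^2A$, and $\rho$ maps it isomorphically onto
$\Lambda^2A^*$. Thus $A+[A,A]+A'\cong\ga_n(\C)$ and $Z=[A,A]\oplus\ker\rho$.
Finally $\ker\rho$ contains $[Z,Z]$ and commutes with $U$ and $[A,A]$. This is
(I), and the contribution to (\ref{V3}) is $A'$.
\smallskip

\underline{Case 2: $[A,A']\ne0$.} Let $C$ be the target of any component
$A\times A'\to C$, and let $B$ be any summand with $\rho(B)\ne0$. By Lemma
\ref{exclude}(a), either $C$ is trivial, or $\gs=\mathfrak{sp}(A)$, $m\geqq4$,
and the $R_\zeta$ with $\zeta\in C^*$ are the traceless $\Omega$--selfadjoint
operators.

In either case the right side of (\ref{J1}) is nonzero for some $z\in B$ and
$\zeta\in C^*$. This is clear if $C$ is trivial. Otherwise write
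$\rho(z)=\Omega(P\,\cdot,\cdot)$. The right side is
$-\Omega((PR_\zeta+R_\zeta P)x,y)$, and we can take $R_\zeta$ invertible with
$P=1$ or $P=R_\zeta$\,.

So there is a component $B\times B_1\to C$, where $B_1$ is the target of a
component $A\times A\to B_1$\,. The blocks of $B$ and $B_1$ are attached to $U$,
hence not special. Thus this component has type $\tR$, and $B_1=B'$.

If $C$ were nontrivial, then $\dim B>1$, and $B$ and $C$ would violate Lemma
\ref{exclude}(c). So $C$ is trivial, and $[x,\alpha]=\alpha(x)t$ for some
$L$--fixed $t\ne0$. An orthogonal irreducible has no invariant skew form, so
$B\ne B'$. By Lemma \ref{exclude}(c) again, $\rho(B)\ne\Lambda_0^2A^*$. Thus
$\rho(B)=\Lambda^2A^*$ if $\gs=\mathfrak{sl}(A)$, and $\rho(B)=\C\Omega$ if
$\gs=\mathfrak{sp}(A)$.

Next, the image of $L$ in $GL(A)$ contains the scalars. In the symplectic case
this follows from $B\ne B'$. In the special linear case, take Poisson brackets
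with $q_A$ and $q_B$ for the admissible components $A\times A'\to C$ and
$B\times B'\to C$. They show that every multihomogeneous invariant has equal
degrees in $A$ and $A'$, and equal degrees in $B$ and $B'$. If the image were
$SL(A)$, this would fail for the Pfaffian of $B'\cong\Lambda^2A$ ($m$ even) or of
$A\oplus B'\cong\Lambda^2(A\oplus\C)$ ($m$ odd).

In particular $B\not\cong B'$. Both have multiplicity one in $V$, for otherwise a
change of pairing would make $B\times B'\to C$ contradict Lemma \ref{types}. So
$\rho$ vanishes on every summand of $Z$ except $B$. Also $[A,A]=B'$, since in the
symplectic case a target $\Lambda_0^2A$ and its partner would violate Lemma
\ref{exclude}(c).

Trivial summands and $B$ lie in distinct non--special blocks, so $[B,t]=0$. Now
(\ref{J2}) with $z\in B$ gives $[A',A']=0$, and then (\ref{J2}) with arbitrary
$z$ gives $[Z,t]=0$. As $\rho(t)=0$, $t$ is central. Finally (\ref{J1}) reads
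$[z,[x,y]]=-2\rho(z)(x,y)t$, and $[B,B]=[B',B']=0$ because $B+B'$ is not special.
This is (II), and the contribution to (\ref{V3}) is $\C t$.
\smallskip

All contributions to (\ref{V3}) are central, so $V^4=0$.
\end{proof}

Examples \ref{ex-a} and \ref{ex-b} show that every algebra in (I) and (II)
occurs.

\begin{corollary}\label{gws}
If $G/H$ is generically weakly symmetric, then $\gn_\C$ is the direct sum of an
ideal of step at most $2$ and ideals of the form $\ga_n(\C)$.
\end{corollary}

\begin{proof}
Suppose that $U=A+A'$ satisfies (II). The automorphism $\sigma$ fixes $q_A$\,, so
it preserves $U$, and hence $A'=U\cap[V,V]$. As it normalizes $L$ and
$A\not\cong A'$, it also preserves $A$. Thus it preserves the duality between $A$
and $A'$, and fixes $t$. But $t\in\cA$ has degree $1$, so $\sigma t=-t$.
Therefore (II) does not occur.

For a block satisfying (I), the ideal $\ker\rho$ contains the other active
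blocks, by Lemma \ref{attached}, and hence the other ideals $\ga_n(\C)$. So all
these ideals split off together. Their sum contains $V^3$, so the complement is
at most $2$--step.
\end{proof}

\begin{corollary}\label{twostep}
Let $G/H$ be weakly commutative. Then $N$ is at most $2$--step in each of these
cases.
\begin{itemize}
\item[(a)] Some invariant metric is nondegenerate on $[\gn,\gn]$.
\item[(b)] Some invariant metric is Lorentz.
\item[(c)] $G/H$ is weakly symmetric.
\end{itemize}
\end{corollary}

\begin{proof}
Suppose that $N$ is $3$--step, and let $A+A'$ be active. By Lemma
\ref{exclude}(b) and (\ref{Bstandard}), no summand outside this block is
isomorphic to $A$. Since $A\not\subset[V,V]$ and $A'$ is not orthogonal, $A'$
lies in the radical of the metric on $[V,V]$. So the radical of the metric on
$[\gn,\gn]$ has dimension at least $2$. This excludes (a) and (b).

For (c), choose an $\widetilde H$--invariant decomposition
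$\gn=\gv_1\oplus\gv_2\oplus\gn^3$ with $[\gn,\gn]=\gv_2\oplus\gn^3$. Theorem
\ref{step} shows that $\dim\gn^3<\frac12\dim\gn$, so $\gv_1\oplus\gv_2$ is not
totally isotropic. For generic $x_j\in\gv_j$ and small $\varepsilon\ne0$, the
vector $x_1+x_2+\varepsilon[x_1,x_2]$ is non--null and $[x_1,x_2]\ne0$. An element
of $\widetilde H$ that reverses it must reverse each of $x_1$\,, $x_2$ and
$[x_1,x_2]$. No automorphism does that.
\end{proof}

\section{The Irreducible Case: Classification}\label{sec6}

Now let $N$ be nonabelian and let $H$ be irreducible on an invariant complement
$\gv$ of $[\gn,\gn]$. We need one consequence of Vinberg's classification. That
theorem says that every such space with $H$ compact and $G/H$ commutative is a
central quotient of an entry in the table of \cite[Section 13.4A]{W2007}; see
\cite{V2001}, \cite{V2003}, \cite{Y2006}. The table is reproduced as
\cite[Table 5.1]{WC2018}.

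\begin{lemma}\label{vinberg}
Let $\gn_r=\gv_r+\gz_r$\,, with $\gz_r=[\gn_r,\gn_r]\ne0$, define a commutative
Riemannian nilmanifold whose connected isotropy group is irreducible on
$\gv_r$\,. Suppose that $(\gv_r)_\C$ has no standard summand.
\begin{itemize}
\item[(a)] Each irreducible submodule of $\gz_r$ is absolutely irreducible and
occurs once in $\Lambda^2\gv_r$\,.
\item[(b)] If $\gv_r$ is absolutely irreducible, then $\gz_r$ is irreducible,
except for $\gv_r=\R^4$ with $\gz_r=\mathfrak{so}(4)$.
\end{itemize}
\end{lemma}

\begin{proof}
The entries with $\gv_r$ absolutely irreducible are $SO(n)$ with
$\gz_r=\mathfrak{so}(n)$; $G_2$ and $Spin(7)$ with $\gz_r=\R^7$; and
$Sp(k)\cdot Sp(n)$ with $\gz_r=\mathfrak{sp}(k)$, $k=1,2$. In the other entries
under consideration $\gv_r$ is of complex type, so $\Lambda^2\gv_r$ has exactly
one trivial summand. Their nontrivial summands of $\gz_r$ are $\R^7$ for
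$U(1)\cdot Spin(7)$, and $\mathfrak{su}(2)$ for
$(U(1)\cdot)\,SU(2)\cdot SU(n)$ and $U(2)\cdot Sp(n)$. The multiplicities follow
from $\Lambda^2\R^7=7+14$, $\Lambda^2\R^8=7+21$, $S^2\R^8=1+35$, and the usual
decomposition of the square of a tensor product.
\end{proof}

In the next table each term $(p,q)$ of a signature may be replaced by $(q,p)$,
independently of the other terms.

\begin{theorem}\label{irreducible}
Let $N$ be nonabelian and let $H$ be irreducible on $\gn/[\gn,\gn]$. Then $G/H$
is weakly commutative if and only if either it lies in the real form family of a
commutative Riemannian nilmanifold, or it is one of the following, where
$n\geqq1$ and $d=2n^2+3n-1$.
$$
\begin{array}{|r|l|l|c|l|}\hline
&H&\gn&\text{\rm step}&\text{\rm signature}\\ \hline\hline
1&SL(3;\R)&\gf(\R)&2&(3,3)\\ \hline
2&SL(3;\C)&\gf(\C)&2&(6,6)\\ \hline
3&Sp(n;\R)&\ga_n(\R)&3&(2n,2n)\oplus(n^2-1,n^2-n)\oplus(1,0)\\ \hline
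4&Sp(n;\C)&\ga_n(\C)&3&(d,d)\oplus(1,0)\oplus(1,0)\\ \hline
\end{array}
$$
The spaces in the table lie in no real form family. All of them are generically
weakly symmetric, and only entries $1$ and $2$ are weakly symmetric. In
particular, weak commutativity and commutativity are equivalent in the
irreducible case.
\end{theorem}

\begin{proof}
Sufficiency, and the statements on weak symmetry, follow from Proposition
\ref{implications}, Examples \ref{ex-f} and \ref{ex-a}, and Corollary
\ref{twostep}(c). In a real form family $\gv_\C$ is orthogonal, being the
complexification of a real $K$--module. For the four entries it is not. The
signatures are read off from the summands. Apart from the trivial ones, the only
isotypic component that is not neutral is $\Lambda^2_0\R^{2n}$. It splits under
$U(n)$ into definite pieces of opposite signs, of dimensions $n^2-1$ and $n^2-n$.

Conversely, let $G/H$ be weakly commutative. A bar denotes conjugation of $V$
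over $\gn$. Then $\gv_\C$ is $A$ or $A\oplus\bar A$ with $A$ irreducible, and we
take these as the first summands of $V$. They generate $V$, so $L$ is faithful on
$\gv_\C$\,.
\smallskip

\underline{Case 1: $\gv_\C$ is not orthogonal.} Some component has both sources
in $\gv_\C$\,, and it cannot have type $\tR$. So we may assume that $U=A+A'$ is
special. Here $A'\subset[V,V]$, for otherwise $\gv_\C=U$ would be orthogonal.

Suppose that $U$ lies in an $SL_3$ ideal $I$. If $\gv_\C=A$, then $V=I$ is
$2$--step and we have entry 1. Otherwise $\bar A\not\cong A^*$ by hypothesis, and
$\bar A\not\cong A$ because a real module of dimension $6$ is not of quaternion
type. So different simple factors of $L$ act on $A$ and $\bar A$, and
$V=I\oplus\bar I$ with $I\cong\gf(\C)$. This is entry 2.

Suppose that $U$ lies in no $SL_3$ ideal. Since $A'$ is a target,
(\ref{Rtarget}) and Lemma \ref{attached} show that $U$ is active. We claim that
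$\rho$ vanishes on $\gv_\C\cap Z$. If not, $\bar A$ embeds in $\Lambda^2A^*$. By
(\ref{Bstandard}), $m=3$ and $\det_{\bar A}=\delta^{-2}$. Conjugating gives
$\delta=\det_{\bar A}^{-2}=\delta^4$. So $\delta=1$, which we have excluded.

Now $Z$ is spanned by $\gv_\C\cap Z$, $[Z,Z]$ and $[U,U]$, and $\rho\ne0$. Hence
$\rho([U,U])\ne0$, and $U$ satisfies (I) of Theorem \ref{step}. If $\gv_\C=A$ we
have entry 3. Otherwise $\bar A$ generates the conjugate ideal, which lies in
$\ker\rho$. As $\bar A\not\cong A^*\cong A$, different simple factors act on the
two ideals, and we have entry 4.
\smallskip

In the remaining cases $\gv_\C$ is orthogonal. Then so is $[V,V]$, and we choose
the pairing so that $\gv_\C$ is a sum of blocks. No block is active, since an
active block meets $[V,V]$ in exactly one of its two summands. So $V$ is
$2$--step. Let $Q$ be the kernel of the bracket $\Lambda^2\gv_\C\to[V,V]$.

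It suffices to find a conjugation $\kappa$ of $\gv_\C$ that commutes with $K$ and
preserves $Q$. For then its fixed space generates a $K$--invariant real form
$\gn_r$ of the Lie algebra $V$, and $(N_r\rtimes K)/K$ is commutative by
\cite{R2003}. Note that any conjugation commuting with $K$ carries a submodule to
one isomorphic to its dual.
\smallskip

\underline{Case 2: $\gv_\C$ is one block $U$, and $A$ is not standard.} All
components have type $\tR$. Let $C$ be a target and $W$ its block. The real or
imaginary part of the component makes $U_r+W_r$ a nonabelian algebra to which
Lemma \ref{vinberg} applies. So $C=W$ is self--dual and occurs once in
$\Lambda^2U$. Thus $Q$ is obtained by omitting some self--dual isotypic
components from $\Lambda^2U$, and the conjugation over $U_r$ preserves it.
\smallskip

\underline{Case 3: $\gv_\C$ is one block $U$, and $A$ is standard.} Here
$\bar A=A'$ and
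$$
\Lambda^2U=\Lambda^2A\oplus(A\otimes A^*)\oplus\Lambda^2A^* .
$$
Since $[V,V]$ is self--dual, so is $Q$. If $\Lambda^2U$ is multiplicity free, the
conjugation $\kappa$ over $U_r$ therefore preserves $Q$. That leaves
$L=SL(4;\C)$ and $L=Sp(A)$.

For $SL(4;\C)$ the only difficulty arises when $Q$ meets
$\Lambda^2A\oplus\Lambda^2\bar A$ in one irreducible submodule. That submodule is
stable under the bar, so it is the graph of an isomorphism $\varphi$. The
$\kappa$--real form of $\Lambda^2A\oplus\Lambda^2\bar A$ is $\R^6\oplus\R^6$, so
the graph of some isomorphism $\varphi_0$ is $\kappa$--stable. By Schur's Lemma
$\varphi=c\varphi_0$\,. Transport $\kappa$ by the map that is $1$ on $A$ and
$\sqrt c$ on $\bar A$. The result preserves $Q$.

For $Sp(A)$, the irreducible real module $\gv$ is of quaternion type. So
$U=A\otimes\C^2$ and the bar is $j_H\otimes j$, where $j_H$ and $j$ are antilinear
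with square $-1$ and $j_H$ commutes with $H$. Let $j_K$ be a quaternion structure
on $A$ that commutes with $K$, and put $\kappa=j_K\otimes j$. The linear map
$j_Kj_H^{-1}$ normalizes $Sp(A)$, so it lies in $\C^*\cdot Sp(A)$ and preserves
$Q$. The bar preserves $Q$ as well, and hence so does $\kappa$.
\smallskip

\underline{Case 4: $\gv_\C=A\oplus\bar A$ with $A$ orthogonal.} By Lemma
\ref{types}, $[A,\bar A]=0$, so $[A,A]\ne0$. Further $A\not\cong\bar A$: otherwise
there would be a quadratic invariant $g\in A\cdot\bar A$, and $\{q_A,g\}\ne0$.

By the argument of Case 2, any $K$--invariant real forms of $A$ and $\bar A$
generate real forms of $A+[A,A]$ and $\bar A+[\bar A,\bar A]$. By Lemma
\ref{vinberg}(b), $[A,A]\cap[\bar A,\bar A]$ is zero or irreducible, since an
intersection $\mathfrak{so}(4;\C)$ would force $A\cong\bar A$. So the two real
forms induced on this intersection differ by a scalar $c$. Multiplying the real
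form of $\bar A$ by a square root of $c^{\pm1}$ makes them agree. The sum is then
a $K$--invariant real form of $V$.
\end{proof}

The Riemannian space found in Case 4 is reducible, so real form families of
reducible spaces are needed in Theorem \ref{irreducible}. We close by reading off
the signatures of small index.

\begin{corollary}\label{small}
Let $G/H$ be weakly commutative, with $N$ nonabelian and $H$ irreducible on
$\gn/[\gn,\gn]$. If it has an invariant Lorentz metric, then it lies in a real
form family. The same holds for trans--Lorentz signature $(p-2,2)$, with exactly
one exception: $H=SL(2;\R)$ acting on the free $3$--step nilpotent group on two
generators, with signature $(3,2)$.
\end{corollary}

\end{document}
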